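# All Simple Fragments of Temporal Logic: Characterizations, Complexity, and the Cost of Rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Preugschat and Wilke used Carton–Michel automata to characterize five fragments of future temporal logic (LTL) over infinite words. We extend their theorem to every set of operators chosen from "next", "eventually", "strictly eventually" and "until", and we show that membership is PSPACE-complete for each proper fragment. We also determine the cost of rewriting a formula into a fragment. For five fragments, the worst-case circuit size is $2^{\Theta(n)}$, an equivalent formula can be computed in time $2^{O(n)}$, and there is always one of length $2^{O(n^4)}$.

## 1. Introduction

A temporal property is often specified with more operators than it needs. One then wants to know whether a smaller set of operators suffices, how hard it is to find out, and how large the new formula must be.

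For finite words, the fragments without "until" were characterized by Cohen, Perrin and Pin [CPP93] and by Etessami and Wilke [EW00]. For infinite words, the fragment with "until" alone was treated in [PeW97, PWW98], and nesting depths of "until" and "next" were treated in [TW01, KS05].

The work closest to ours is that of Preugschat and Wilke [PW13]. They characterize the fragments given by $\{\mathsf X\}$, $\{\mathsf F\}$, $\{\mathsf{XF}\}$, $\{\mathsf X,\mathsf F\}$ and $\{\mathsf U\}$, using forbidden patterns and loop languages of a Carton–Michel automaton. They leave out the operator set $\{\mathsf{XF},\mathsf U\}$. For $\{\mathsf X,\mathsf F\}$ they place membership between PSPACE and exponential time. Their open problems ask for the exact complexity of this fragment, for the complexity of constructing an equivalent formula, and for the worst-case blow-up. We know of no later progress on these points.

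In this paper, we characterize the missing fragment and prove PSPACE-completeness for all proper fragments. With formulas measured as circuits, we obtain matching exponential bounds for the construction problem and the blow-up. For formulas written out as trees, unfolding these circuits gives only a doubly exponential bound. A separate argument brings it down to $2^{O(n^4)}$, although we do not determine the exact exponent.

The approach is to follow the run of the left quotient of the automaton with a small family of formulas, called trackers, each of which is correct on some intervals of the word. Two further ideas keep the formulas small. First, the infinitary part of a property is decomposed by linear algebra, using the semisimplicity phenomenon for cyclic languages found by Berstel and Reutenauer [BR90]; see also [P12]. Second, a combinatorial lemma on "ladders" limits how adaptively the endpoints of the intervals have to be searched for.

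**Outline.** Section 2 fixes notation, and Section 3 states the results. Sections 4 to 6 treat the individual fragments. Section 7 turns trackers into formulas. Section 8 deals with complexity and lower bounds, and Section 9 lists open problems.

## 2. Basic Notation and Background

### 2.1. Temporal Logic

Formulas are built from the letters of a finite alphabet $A$, the Boolean constants, $\neg,\wedge,\vee$, and the operators $\mathsf X$, $\mathsf F$, $\mathsf{XF}$ and (non-strict) $\mathsf U$. We write $\mathsf G$ for $\neg\mathsf F\neg$. For $w\in A^\omega$, the letter at position $i$ is $w(i)$, and the suffix starting there is $w_i$. A formula holds *at position $i$* if it holds in $w_i$.

The *length* of a formula is the size of its syntax tree. Its *circuit size* is the number of its distinct subformulas.

For an *operator set* $O\subseteq\{\mathsf X,\mathsf F,\mathsf{XF},\mathsf U\}$, an *$O$-formula* uses only temporal operators from $O$. A formula equivalent to an $O$-formula is *$O$-expressible*. If $O$ contains both $\mathsf X$ and $\mathsf U$, every formula is $O$-expressible. Every other operator set determines the same fragment as one of
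$$\emptyset,\quad \{\mathsf X\},\quad \{\mathsf F\},\quad \{\mathsf{XF}\},\quad \{\mathsf X,\mathsf F\},\quad \{\mathsf U\},\quad \{\mathsf{XF},\mathsf U\}.$$
Where necessary, $\mathsf F\psi$ abbreviates $\mathit{true}\,\mathsf U\,\psi$ or $\psi\vee\mathsf{XF}\psi$. In the formulas whose length we estimate, the second abbreviation is nested only to bounded depth.

### 2.2. From Temporal Logic to Carton–Michel Automata

Fix a formula $\varphi$ with language $L$, and let $n$ be its circuit size plus $|A|$. Rewrite $\varphi$ using $\mathsf X$ and $\mathsf U$ as the only temporal operators. List its subformulas as $\psi_1,\dots,\psi_s$, each after its own subformulas. Then $s=O(n)$. The *type* $\mathrm{tp}(w)\in\{0,1\}^s$ lists their truth values in $w$.

We use the following familiar *update rule*. Given a letter $a$ and the values of $\psi_1,\dots,\psi_{j-1}$ in $aw$ and in $w$, the value of $\psi_j$ in $aw$ is either determined by these data (a *reset*) or equal to its value in $w$ (a *copy*). A copy occurs exactly when $\psi_j=\psi\,\mathsf U\,\chi$ and $aw\models\psi\wedge\neg\chi$.

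The automaton $\mathbf A_\varphi$ has as its states the set $Q$ of types of $\omega$-words, with the transitions $a\cdot\mathrm{tp}(w)=\mathrm{tp}(aw)$. For each subformula $\psi\,\mathsf U\,\chi$ it has a final set, consisting of the types in which this formula is false or $\chi$ is true. It is a trim generalized Carton–Michel automaton [CM03, PW13]: on each word $w$, the sequence $\mathrm{tp}(w_0),\mathrm{tp}(w_1),\dots$ is the only run that visits every final set infinitely often. We put $N=|Q|=2^{O(n)}$.

A word $u\in A^+$ is a *loop at* $\tau\in Q$ if $u\tau=\tau$ and this closed path meets every final set. Each $u$ is a loop at exactly one state, namely $\mathrm{tp}(u^\omega)$.

## 3. General Approach and Individual Results

### 3.1. The General Approach

Words $w,w'$ have the same *class*, written $[w]=[w']$, if $uw\in L\Leftrightarrow uw'\in L$ for all $u\in A^*$. The type of a word determines its class. The set $\bar Q$ of classes, with $a[w]=[aw]$, is the *left quotient* of [PW13]. It is computable in time $2^{O(n)}$. Let $I$ be the set of classes contained in $L$.

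A *component* is a strongly connected component of $\bar Q$, possibly trivial. In a fixed word $w$, the *state* of position $i$ is $\sigma(i)=[w_i]$, so that $\sigma(i)=w(i)\sigma(i+1)$. The positions whose state lies in a given component form an interval. The component with an infinite interval is the *final component* of $w$.

The *loop language* of a class $q$ is $\{u\in A^+:[u^\omega]=q\}$. A language of finite words is

- *stutter-invariant* if doubling a letter does not affect membership;
- *1-locally testable* if membership depends only on the set of letters;
- *locally testable* if, for some $k$, membership depends only on the prefixes and suffixes of length at most $k$ and the factors of length at most $k+1$.

We use the following patterns, where $p,q\in\bar Q$ and $a\in A$. Patterns (T1) to (T4) are those of [PW13].

- **(T0)** $ap\ne aq$.
- **(T1)** $p\neq q$, and some $x\in A^+$ fixes both $p$ and $q$.
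- **(T2)** (T0) with $p$ and $q$ in the same component.
- **(T3)** $aq\ne aaq$.
- **(T4)** (T1) with $p$ and $q$ in the same component.
- **(T5)** (T3) with $q$ and $aq$ in the same component.

The last pattern concerns $\mathbf A_\varphi$ itself.

- **(T6)** There are $x,y,z\in A^*$, $e\in A^+$ and types $\tau,\tau'$ of different classes such that $xyz$ is a loop at $\tau$, $yxz$ is a loop at $\tau'$, and $e$ fixes each of $\tau,\ yz\tau,\ z\tau,\ \tau',\ xz\tau',\ z\tau'$.

### 3.2. Characterization of the Individual Fragments

| fragment | forbidden in the left quotient | condition on loops |
|---|---|---|
| $\emptyset$ | (T0) | none |
| $\mathsf X$ | (T1) | none |
| $\mathsf F$ | (T2), (T3) | loop languages 1-locally testable |
| $\mathsf{XF}$ | (T2) | loop languages 1-locally testable |
| $\mathsf X,\mathsf F$ | (T4) | (T6) does not occur |
| $\mathsf U$ | (T3) | loop languages stutter-invariant |
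| $\mathsf{XF},\mathsf U$ | (T5) | loop languages stutter-invariant |

*Table 1. Characterizations of all proper fragments.*

**Theorem 3.1.** *Let $O$ be an operator set that does not contain both $\mathsf X$ and $\mathsf U$. The following are equivalent:*

*(A) The formula $\varphi$ is $O$-expressible.*

*(B) The conditions listed in Table 1 for the fragment of $O$ hold.*

*Moreover, deciding whether a given formula is $O$-expressible is PSPACE-complete.*

The first row is immediate. The rows for $\{\mathsf X\}$, $\{\mathsf F\}$, $\{\mathsf{XF}\}$ and $\{\mathsf U\}$ are from [PW13, Theorem 3.2]. That theorem also says that $\varphi$ is $\{\mathsf X,\mathsf F\}$-expressible if and only if (T4) does not occur and all loop languages are locally testable.

**Theorem 3.2.** *Let $O$ determine the fragment of $\{\mathsf X\}$, $\{\mathsf F\}$, $\{\mathsf{XF}\}$, $\{\mathsf X,\mathsf F\}$ or $\{\mathsf{XF},\mathsf U\}$.*

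1. *If $\varphi$ is $O$-expressible, an equivalent $O$-formula of circuit size $2^{O(n)}$ can be computed in time $2^{O(n)}$.*
2. *If $\varphi$ is $O$-expressible, an equivalent $O$-formula of length $2^{O(n^4)}$ can be computed in time $2^{O(n^4)}$.*
3. *Over a four-letter alphabet, there are $O$-expressible formulas of length $O(m)$ all of whose equivalent $O$-formulas have circuit size $2^{\Omega(m)}$.*

For $\{\mathsf U\}$, polynomial circuit size is known to suffice [E00].

### 3.3. Proof Techniques

A *tracker* $\gamma$ consists of a map $\gamma:A^\omega\to\bar Q$ and a set of *good* words such that
$$\gamma(aw)=a\,\gamma(w)\qquad\text{whenever $w$ is good.}$$
In a fixed word $w$, we write $\gamma(i)$ for $\gamma(w_i)$ and call $i$ good if $w_i$ is good. The tracker *covers* $i$ if $i$ is good and $\gamma(i)=\sigma(i)$. By definition,
$$\text{if } t'\le t,\ \gamma(t)=\sigma(t),\text{ and all of }(t',t]\text{ is good, then }\gamma(t')=\sigma(t').\tag{3.1}$$

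Call a formula *small* if it has circuit size $2^{O(n)}$ and length $2^{O(n^2)}$, and is computable in time $2^{O(n)}$. An *$O$-system* is a set $\Gamma$ of $2^{O(n)}$ trackers, each defined by small $O$-formulas $\mathrm{good}_\gamma$ and $[\gamma=q]$ for $q\in\bar Q$. It has a distinguished member $\gamma_\infty$ and a bound $P=2^{O(n)}$ such that, in every word:

- **(S1)** $\gamma_\infty$ covers all but finitely many positions.
- **(S2)** The positions split into at most $P$ intervals, called *pieces*. Each piece is covered by one tracker or is a single position. If $O=\{\mathsf F\}$, each piece is covered by one tracker.

**Proposition 3.3.** *Let $O$ be $\{\mathsf F\}$, $\{\mathsf{XF}\}$, $\{\mathsf X,\mathsf F\}$ or $\{\mathsf{XF},\mathsf U\}$. If there is an $O$-system, then $\varphi$ is $O$-expressible within the bounds of Theorem 3.2(1) and (2).*

We construct systems in Sections 4 to 6 and prove the proposition in Section 7.

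## 4. Characterization of the $\{\mathsf{XF},\mathsf U\}$-Fragment

**Theorem 4.1.** *The following are equivalent:*

*(A) $\varphi$ is $\{\mathsf{XF},\mathsf U\}$-expressible.*

*(B) (T5) does not occur, and the loop languages are stutter-invariant.*

*(C) There is an $\{\mathsf{XF},\mathsf U\}$-system.*

The first lemma says when a letter can be doubled without being noticed.

**Lemma 4.2.** *Let $\theta$ be an $\{\mathsf{XF},\mathsf U\}$-formula, and let $w$ begin with $a$. Suppose that there is no subformula $\mathsf{XF}\chi$ of $\theta$ for which $0$ is the last position of $w$ satisfying $\chi$. Then $uaw\models\theta\Leftrightarrow uw\models\theta$ for all $u\in A^*$.*

*Proof.* It suffices to show that $aw$ and $w$ satisfy the same subformulas of $\theta$. We use induction. Letters and Boolean connectives are clear. If $aw$ and $w$ agree on $\psi$ and $\chi$, they agree on $\psi\,\mathsf U\,\chi$. Finally, $aw\models\mathsf{XF}\chi$ means $w\models\mathsf F\chi$, which by assumption is equivalent to $w\models\mathsf{XF}\chi$. ∎

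Next we define the trackers. A *block* is a maximal interval of positions with the same letter. As in [PeW97, E00], the operator
$$\tilde{\mathsf X}\psi=\bigvee_{a\in A}\Big(a\wedge\big((a\,\mathsf U\,(\neg a\wedge\psi))\vee(\mathsf Ga\wedge\psi)\big)\Big)$$
passes to the next block, if there is one.

For $\nu\in\{0,1,*\}^s$, define $\{\mathsf U\}$-formulas $\psi_j^\nu$ as follows. If $\nu_j\ne *$, then $\psi_j^\nu$ is the constant $\nu_j$. Otherwise, apply the main connective of $\psi_j$ to the $\nu$-versions of its arguments, using $\tilde{\mathsf X}$ for $\mathsf X$ and leaving letters unchanged. The vector $\tau^\nu$ of truth values of these formulas is constant on blocks. Its coordinates with $\nu_j=*$ obey the update rule from each block to the preceding one.

Let $g^\nu(w)$ be the class of the type $\tau^\nu(w)$, or some fixed class if this vector is not a type. Put
$$\gamma^\nu(w)=w(0)\,g^\nu(w'),$$
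where $w'$ is the suffix starting at the second block, or $w'=w$ if there is only one block. Call $w$ good if $\gamma^\nu(w)=g^\nu(w)=w(0)\,g^\nu(w)$.

This is a tracker. Indeed, let $w$ be good. If $a=w(0)$, then $\gamma^\nu(aw)=\gamma^\nu(w)=a\gamma^\nu(w)$. Otherwise $\gamma^\nu(aw)=ag^\nu(w)=a\gamma^\nu(w)$. The $3^s$ trackers so obtained are defined by small formulas.

For each class $q$, some $\nu\in\{0,1\}^s$ makes $g^\nu$ constantly $q$. This *constant tracker* covers every position $i$ with $\sigma(i)=q=w(i)q$.

A finite block is *regular* if the states of its last position and of the following position lie in the same component. Suppose that (T5) does not occur. On a regular block with letter $a$, followed by the state $q$, the state is constantly $aq=aaq$. Hence a constant tracker covers the block. So does $\gamma^\nu$, provided that $g^\nu=\sigma$ on this block and at the first position of the next.

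**Lemma 4.3.** *Suppose that (T5) does not occur. A finite sequence of consecutive regular blocks splits into at most $2^s$ intervals of blocks, on each of which $g^\nu=\sigma$ for some $\nu$.*

*Proof.* Let the blocks be $B_1,\dots,B_m$, with letters $b_1,\dots,b_m$, followed by the suffix $w'$. Put $\tau_h=\mathrm{tp}(b_h\cdots b_mw')$. By regularity, the class of $\tau_h$ is the state on $B_h$.

We show by induction on $j$ that $\{1,\dots,m\}$ splits into at most $2^j$ intervals, on each of which $\tau_h$ and $\tau^\nu(B_h)$ agree in the first $j$ coordinates for some $\nu$. These coordinates depend only on $\nu_1,\dots,\nu_j$.

Consider such an interval, and set $\nu_{j+1}=*$. Whenever $h$ and $h+1$ lie in the interval, coordinate $j+1$ undergoes the same reset or copy in both sequences. Let $h_0$ be the largest such $h$ with a reset. The two sequences then agree in coordinate $j+1$ for all $h\le h_0$ in the interval. To the right of $h_0$, or on the whole interval if there is no reset, this coordinate of $\tau_h$ is a constant $b$. There we use $\nu_{j+1}=b$. ∎

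**Proof of Theorem 4.1.** *(A) implies (B).* Let the $\{\mathsf{XF},\mathsf U\}$-formula $\theta$ define $L$. Suppose that $q=[w]$ and $xaq=q$. The words $a(xa)^jw$ all have class $aq$, and each is a proper suffix of the next. For a given $\chi$, position $0$ is therefore the last position satisfying $\chi$ in at most one of them. So Lemma 4.2 applies to one of these words and gives $aaq=aq$.

Now compare $(uav)^\omega$ and $(uaav)^\omega$, letting both copies of a doubled letter correspond to the original. In a periodic word, $\mathsf{XF}\chi$ holds everywhere if $\chi$ holds somewhere, and nowhere otherwise. By induction, corresponding positions satisfy the same subformulas of $\theta$. Hence the two words have the same class.

*(B) implies (C).* We take all $\gamma^\nu$, and let $\gamma_\infty$ be the one with $\nu=(*,\dots,*)$. If $w$ has an infinite block $a^\omega$, then $\tau^\nu=\mathrm{tp}(a^\omega)$ on this block, so $\gamma_\infty$ covers it.

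Fewer than $N$ finite blocks are irregular. Suppose that $w$ has infinitely many blocks, and let $b_1,b_2,\dots$ be the letters of the blocks after the last irregular one. Let $w^{(h)}$ be the suffix of $w$ at the $h$-th of these blocks, and put $v^{(h)}=b_hb_{h+1}\cdots$. On this block, $\tau^\nu=\mathrm{tp}(v^{(h)})$.

There are arbitrarily large $h<h'$ for which the pair $(\mathrm{tp}(w^{(h)}),\mathrm{tp}(v^{(h)}))$ is the same and both runs meet all final sets in between. The blocks $h,\dots,h'-1$ then form a loop at $\mathrm{tp}(w^{(h)})$, and $b_h\cdots b_{h'-1}$ is a loop at $\mathrm{tp}(v^{(h)})$. Stutter invariance gives $[w^{(h)}]=[v^{(h)}]$. By regularity, this equality passes to all smaller $h$. Thus $\gamma_\infty$ covers all these blocks, and (S1) holds.

For (S2), consider an irregular block with letter $a$, followed by the state $q$. For some $j<N$, the classes $a^jq$ and $a^{j+1}q$ share a component, so $a^{j+2}q=a^{j+1}q$. The block therefore splits into fewer than $N$ single positions and at most one interval covered by a constant tracker.

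Each interval from Lemma 4.3 gives at most two pieces: its last block is covered by a constant tracker, and the rest by $\gamma^\nu$. Hence $P=O(N(N+2^s))$ suffices.

*(C) implies (A).* This is Proposition 3.3. ∎

## 5. Characterization of the $\{\mathsf X,\mathsf F\}$-Fragment

**Theorem 5.1.** *The following are equivalent:*

*(A) $\varphi$ is $\{\mathsf X,\mathsf F\}$-expressible.*

*(B) Neither (T4) nor (T6) occurs.*

*(C) There is an $\{\mathsf X,\mathsf F\}$-system.*

A loop language is a union of up to $N$ languages with small automata. Passing to their product would cost a further exponential, and the following lemmas avoid this.

**Lemma 5.2.** *Let the letters act from the left on a given set $Z$ of size $2^{O(n)}$, and let $1\le k\le 2^{O(n)}$. For $p,q\in Z$, the property $w(0)\cdots w(k-1)\,p=q$ is defined by a small $\{\mathsf X\}$-formula. For $k=1$, no $\mathsf X$ is needed.*

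*Proof.* Halve the window recursively and take a disjunction over the element reached in the middle. A window consisting of position $i$ is handled by applying $\mathsf X^i$ to a set of letters. The circuit size is polynomial in $k$, $|Z|$ and $|A|$. The length is $O\big((2|Z|)^{\lceil\log k\rceil}(k+|A|)\big)$. ∎

Consider the following condition, a version of the local commutativity that underlies local testability [BS73]:
$$[(vxvyvz)^\omega]=[(vyvxvz)^\omega]\quad\text{for all }v\in A^k\text{ and }x,y,z\in A^*\text{ with }vxyz\ne\varepsilon.\tag{C$_k$}$$

**Lemma 5.3.** *If (T6) does not occur, then $(\mathrm C_k)$ holds for $k=N^6$.*

*Proof.* For each offset $0\le i\le k$, consider the six types found at that offset in the six displayed occurrences of $v$. Two offsets give the same tuple. So $v=v_1ev_2$, where $e\neq\varepsilon$ fixes the six types found after $v_1$.

Put $x'=ev_2xv_1$, and define $y'$ and $z'$ likewise. The two $\omega$-words are $v_1(x'y'z')^\omega$ and $v_1(y'x'z')^\omega$, and the six types are those named in (T6) for $x',y',z'$. Hence $(x'y'z')^\omega$ and $(y'x'z')^\omega$ have the same class. ∎

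**Lemma 5.4.** *Suppose that $(\mathrm C_k)$ holds, where $0\le k\le N^6$. For each component $C$, the words with final component $C$ are defined by a small $\{\mathsf X,\mathsf F\}$-formula. For $k=0$, no $\mathsf X$ is needed.*

*Proof.* We proceed in four steps.

*Step 1: an algebra.* For $u\in A^+$, put $f(u)=1$ if $[u^\omega]\in C$, and $f(u)=0$ otherwise. Then $f(u^j)=f(u)$ for $j\ge1$. Also $f(uv)=f(vu)$, because $[(uv)^\omega]$ and $[(vu)^\omega]$ are reachable from each other.

Let $\mathfrak F$ be the family of final sets. The letters act on $Z=Q\times2^{\mathfrak F}$ by
$$a(\tau,Y)=(a\tau,\;Y\cup\{F\in\mathfrak F:a\tau\in F\}).$$
Let $M(u)$ be the matrix of this action of $u$, over $\mathbb F_2$. A nonempty $u$ is a loop at $\tau$ exactly when $u(\tau,\emptyset)=(\tau,\mathfrak F)$, and this holds for exactly one $\tau$. So $f(u)$ is the sum of a fixed set of entries of $M(u)$. This extends $f$ to a linear form on the algebra $\mathcal M$ spanned by $M(A^*)$.

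For all $x,y\in\mathcal M$ we have $f(xy)=f(yx)$. We also have $f(x^2)=f(x)$, since the mixed terms of a square cancel under $f$ in characteristic 2. Let
$$\mathcal B=\mathcal M\big/\{x: f(xy)=0\text{ for all }y\}.$$
The form $f$ is defined on $\mathcal B$ and vanishes on nilpotent elements. If $x$ lies in the radical of $\mathcal B$, then every $xy$ is nilpotent, so $x=0$. By Wedderburn's theorems,
$$\mathcal B\cong\prod_{i=1}^r \mathrm{Mat}_{d_i}(\mathbb K_i)$$
with finite fields $\mathbb K_i$ and $r\le|Z|^2$. Let $\pi_i(u)$ be the image of the word $u$ in the $i$-th factor.

*Step 2: vanishing is local.* Let $|v|=k$. By $(\mathrm C_k)$ and bilinearity, $vxvyv=vyvxv$ in $\mathcal B$ for all $x,y\in\mathcal B$.

Write $\pi_i(v)=VW$, where $V$ has $d$ independent columns and $W$ has $d$ independent rows. The identity says that $WxV$ and $WyV$ commute for all matrices $x,y$. These products range over all $d\times d$ matrices, so $d\le1$.

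Thus $\pi_i(v)$ is a column times a row. If $\pi_i(xv)$ and $\pi_i(vy)$ are nonzero for words $x,y$, then so is $\pi_i(xvy)$. By induction, a word of length at least $k+1$ has a nonzero image under $\pi_i$ if and only if all its factors of length $k+1$ do.

*Step 3: evaluating $f$.* The idempotents of rank one in a matrix algebra are conjugate, so $f$ has the same value on all of them. Let $J$ be the set of those $i$ for which this value is $1$.

Given $u\in A^+$, choose a power $e$ of $u$ that is idempotent in $\mathcal B$ and has length at least $k+|u|$. Each $\pi_i(e)$ is zero or an idempotent of rank one. Since $f(u)=f(e)$, Step 2 gives
$$f(u)=\#\{i\in J:\ \pi_i(x)\neq0\text{ for every factor $x$ of $u^\omega$ of length }k+1\}\bmod 2.\tag{5.1}$$

*Step 4: the formula.* Given $w$, choose $h<h'$ so large that only recurring factors of length $k+1$ start at or after $h$, and $\sigma(h)$ lies in the final component. We can also arrange that:

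- $w_h$ and $w_{h'}$ have the same type and the same prefix of length $k$;
- the run meets every final set in $[h,h')$;
- every recurring factor of length $k+1$ starts somewhere in $[h,h')$.

Put $u=w(h)\cdots w(h'-1)$. Then $[u^\omega]=\sigma(h)$, and the factors of $u^\omega$ of length $k+1$ are exactly the recurring ones of $w$. By (5.1), the required formula is
$$\bigoplus_{i\in J}\mathsf{FG}\,\theta_i,\qquad\text{where $\theta_i$ says }\pi_i(w(0)\cdots w(k))\ne0.$$
Since $\pi_i(x)$ is linear in $M(x)$, the formula $\theta_i$ is a disjunction of parities of entries of $M(w(0)\cdots w(k))$. These entries are defined by Lemma 5.2. Parities have formulas of quadratic length, so the size bounds hold.

For the running time, $\mathcal B$ is found by linear algebra in dimension $2^{O(n)}$. Given a semisimple $\mathbb F_2$-algebra by structure constants, an explicit isomorphism with a product of matrix algebras over fields is computable in polynomial time [R90]. This yields the maps $\pi_i$ and the set $J$. ∎

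**Proof of Theorem 5.1.** *(A) implies (B).* By [PW13, Theorem 3.2], (T4) does not occur and the loop languages are locally testable. Suppose that (T6) occurs. For every $j$, the words
$$e^jxe^jye^jze^j\qquad\text{and}\qquad e^jye^jxe^jze^j$$
are loops at $\tau$ and $\tau'$, respectively. They have the same prefixes and suffixes of length at most $j$ and the same factors of length at most $j+1$. This contradicts local testability.

*(B) implies (C).* Let $C$ be a component and $|x|=N^2$. If $p,q,xp,xq\in C$, then $xp=xq$. Otherwise the pairs of classes passed while reading $x$ would consist of distinct members of $C$, and a repeated pair would give (T4).

Let $x$ be the prefix of $w$ of length $N^2$, and let $g_C(w)$ be the unique element of $C$ of the form $xp$ with $p\in C$, if there is one. Put $\gamma_C(w)=w(0)\,g_C(w_1)$, using a fixed class if $g_C(w_1)$ is undefined. Call $w$ good if $g_C(w)$ is defined and equals $\gamma_C(w)$.

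This is a tracker, and Lemma 5.2 provides small formulas for it. It covers $i$ whenever $\sigma(i)$ and $\sigma(i+N^2+1)$ lie in $C$. Hence (S2) holds with $P=N(N^2+2)$.

Let $\gamma_\infty$ behave on $w$ as $\gamma_C$ does, where $C$ is the final component of $w$. It is a tracker because $aw$ and $w$ have the same final component. It satisfies (S1), and it has small formulas by Lemmas 5.3 and 5.4.

*(C) implies (A).* This is Proposition 3.3. ∎

## 6. The $\{\mathsf X\}$-, $\{\mathsf{XF}\}$- and $\{\mathsf F\}$-Fragments

Here the characterizations are known, and we use them to obtain the upper bounds of Theorem 3.2.

If (T1) does not occur, the argument with repeated pairs shows that a word $x$ of length $N^2$ maps all classes to the same class. So $[w]$ is determined by this prefix of $w$, and Lemma 5.2 gives a small $\{\mathsf X\}$-formula for $L$.

If (T2) does not occur, then $aq$ is the same for all $q$ in a component $C$. Denote this class by $aC$. Put $\gamma_C(w)=w(0)C$, and call $w$ good if this class lies in $C$. This tracker needs no temporal operators. It covers $i$ whenever $\sigma(i),\sigma(i+1)\in C$.

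If (T3) does not occur either, then $\sigma(i)=w(i)\sigma(i)$ for all $i$. In that case $\gamma_C$ covers every $i$ with $\sigma(i)\in C$.

Finally, 1-local testability of the loop languages implies $(\mathrm C_0)$. So Lemma 5.4 defines $\gamma_\infty$ as in Section 5, without using $\mathsf X$. We obtain an $\{\mathsf{XF}\}$-system and an $\{\mathsf F\}$-system, respectively.

## 7. From Trackers to Formulas

We now prove Proposition 3.3. Let $\Diamond$ stand for $\mathsf F$ if $O=\{\mathsf F\}$, and for $\mathsf{XF}$ otherwise.

A *cursor* is a formula $\chi$ that holds at only finitely many positions of each word. Its *position* is the last of these, if there is any. Cursors play the role of the rankers of [WI09]. If $\chi$ has position $t$, then $\mathsf F\chi$ holds exactly on $[0,t]$. On this interval, the formula
$$\mathrm{at}(\chi,\psi)=\mathsf F\big(\chi\wedge\mathsf G(\chi\to\psi)\big)$$
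has the truth value that $\psi$ has at $t$.

By (S1), $\chi_0=\neg\mathrm{good}_{\gamma_\infty}$ is a cursor. If it has position $t_0$, then $\sigma(t_0)=\gamma_\infty(t_0)$ by (3.1). If it has no position, then $\sigma(0)=\gamma_\infty(0)$. The words of $L$ of this second kind are defined by
$$\alpha_0=\neg\mathsf F\chi_0\wedge[\gamma_\infty\in I].$$

### 7.1. Circuit Size

We maintain a cursor $\chi$ and formulas $\kappa_q$ for $q\in\bar Q$. If $\chi$ has position $t$, then throughout $[0,t]$ the formula $\kappa_q$ is true exactly when $\sigma(t)=q$. Initially $\chi=\chi_0$ and $\kappa_q=\mathrm{at}(\chi_0,[\gamma_\infty=q])$.

A *$\gamma$-update* uses the guard $g=\bigvee_q(\kappa_q\wedge\mathrm{at}(\chi,[\gamma=q]))$ and sets
$$\chi'=(g\wedge\neg\mathrm{good}_\gamma\wedge\mathsf F\chi)\vee(\neg g\wedge\chi),\qquad
\kappa'_q=(g\wedge\mathrm{at}(\chi',[\gamma=q]))\vee(\neg g\wedge\kappa_q).$$
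If $\gamma(t)=\sigma(t)$, the cursor goes to the last position $\le t$ that is not good for $\gamma$. Otherwise it stays. The invariant is preserved by (3.1).

A *step* sets
$$\chi'=\mathsf{XF}\chi,\qquad\kappa'_q=\bigvee_{ap=q}(\kappa_p\wedge\mathrm{at}(\chi',a)).$$

A *round* consists of the $\gamma$-updates for all $\gamma\in\Gamma$, followed by a step if $\Diamond=\mathsf{XF}$. Each round takes the cursor out of its current piece. So after $P$ rounds it has no position.

The cursor loses its position in exactly one operation, identified by $\mathsf F\chi\wedge\neg\mathsf F\chi'$. If this is a $\gamma$-update, then $\sigma(0)=\gamma(0)$. If it is a step, then $t=0$ and the $\kappa_q$ give $\sigma(0)$. The disjunction of $\alpha_0$ and the corresponding tests for $\sigma(0)\in I$ defines $L$. It has circuit size $2^{O(n)}$ and is computable in time $2^{O(n)}$.

### 7.2. Ladders

The length of this formula can be doubly exponential, because each operation uses the preceding formulas several times. To do better, we exploit the update rule.

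**Lemma 7.1.** *Let $y_1,\dots,y_m$ be distinct classes, and let $x_1,\dots,x_{m-1}\in A^*$. Suppose that $x_iy_i=y_{i+1}$, and that $x_iy_h=y_h$ for $h<i$. Then $m\le s+1$.*

*Proof.* Choose $v_1\in y_1$ and put $v_{i+1}=x_iv_i$. Call such data a *ladder*. It is *$j$-flat* if all the $v_i$ agree on $\psi_1,\dots,\psi_j$. Every ladder is $0$-flat, and an $s$-flat ladder has at most one class. So it suffices to make a $j$-flat ladder $(j+1)$-flat while losing at most one class.

Let $c$ be the common vector of values of $\psi_1,\dots,\psi_j$. By the update rule, each $x_i$ maps all words with values $c$ to words with values $c$. On these words, it either preserves the value of $\psi_{j+1}$ or sets it to a constant.

If every $x_i$ preserves it, we are done. Otherwise let $\ell$ be the largest index for which $x_\ell$ sets it to a constant $b$. Delete $y_\ell$ and start from $x_\ell v_1$. As connecting words, use $x_\ell x_i$ for $i<\ell$ and $x_i$ for $i>\ell$. Since $x_\ell$ fixes $y_1,\dots,y_{\ell-1}$, this is a ladder. All its words have the values $c$ and $b$. ∎

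### 7.3. Length

A *move with test $\beta$* replaces a cursor $\chi$ by $\beta\wedge\Diamond\chi$, which uses $\chi$ only once. From position $t$, it leads to the last position satisfying $\beta$ that is $<t$ if $\Diamond=\mathsf{XF}$, and $\le t$ if $\Diamond=\mathsf F$.

**Lemma 7.2.** *There is a set $\mathcal R$ of $2^{O(n^3)}$ cursors of length $2^{O(n^2)}$, containing $\chi_0$, with the following property. In any word, let $T\le t_0$ be covered by some tracker. Then a cursor in $\mathcal R$ has a position $t\ge T$ such that one tracker covers all of $[T,t]$.*

*Proof.* Fix the word and $T$. We extend $\chi_0$ by moves, in stages $r=0,1,\dots$. At the start of stage $r$, the cursor has a position $t_r\ge T$, and we have chosen trackers $\gamma_1,\dots,\gamma_r$ that are good throughout $[T,t_r]$.

Let the letters act coordinatewise on $\bar Q^{r+1}$. For $i\in[T,t_r]$, put
$$\rho_r(i)=(\gamma_1(i),\dots,\gamma_r(i),\sigma(i)).$$
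Then $\rho_r(i)=w(i)\rho_r(i+1)$ for $T\le i<t_r$.

A *pair* $(\gamma,K)$ consists of a tracker and a strongly connected component $K$ of $\bar Q^{r+1}$. It *fits* at $i$ if $i$ is good for $\gamma$ and $(\gamma_1(i),\dots,\gamma_r(i),\gamma(i))\in K$. For $z\in[T,t_r]$, let $S(z)$ be the set of pairs such that $K$ is reachable from $\rho_r(t_r)$ and $\rho_r(z)$ is reachable from $K$.

Choose $z\in[T,t_r]$ as large as possible such that some pair $(\gamma_{r+1},K_{r+1})\in S(z)$ fits throughout $[T,z]$. Such a $z$ exists: for $z=T$, take a tracker covering $T$ and the component of $\rho_r(T)$.

*Moving into $[T,z]$.* If $z=t_r$, no move is needed. Otherwise every pair in $S(z+1)$ fails to fit somewhere in $[T,z+1]$. Cycle through these pairs, making for each the move with the test "this pair does not fit". Stop as soon as the position is at most $z+1$. By the preceding observation, no such move passes beyond $T$.

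Cut $[z+1,t_r]$ at the ends of pieces and wherever $\rho_r$ changes its component. This gives at most $P+N^{r+1}$ intervals. If such an interval lies in a covered piece, then one pair from $S(z+1)$ fits throughout it. Otherwise it is a single position and $\Diamond=\mathsf{XF}$. In both cases a full cycle leaves the interval. So we stop after at most $P+N^{r+1}$ cycles.

If we stop exactly at $z+1$, one more move leads into $[T,z]$. For $\Diamond=\mathsf{XF}$, use the test *true*. For $\Diamond=\mathsf F$, use the test belonging to a pair in $S(z+1)$ that fits at $z+1$. Let $t_{r+1}\in[T,z]$ be the resulting position.

*Stopping.* Suppose that, in some tuple of $K_{r+1}$, the last coordinate equals coordinate $h\le r$. The same then holds in $\rho_r(z)$, which is reachable from that tuple. So $\gamma_h$ covers $[T,z]$, and we stop with $t=t_{r+1}$. Otherwise we begin stage $r+1$.

*The number of stages.* Suppose that stages $0,\dots,m-1$ do not stop. Put $y_i=\gamma_i(T)$. Then $(y_1,\dots,y_i)\in K_i$, and $y_1,\dots,y_m$ are distinct.

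Let $1\le i<m$. By stage $i-1$, the tuple $\rho_{i-1}(t_i)$ is reachable from $(y_1,\dots,y_i)$. By stage $i$, the tuple $(y_1,\dots,y_{i+1})$ is reachable from $\rho_i(t_i)$. Deleting coordinate $i$ shows that $(y_1,\dots,y_{i-1},y_{i+1})$ is reachable from $\rho_{i-1}(t_i)$.

Hence some word $x_i$ fixes $y_1,\dots,y_{i-1}$ and maps $y_i$ to $y_{i+1}$. Lemma 7.1 gives $m\le s+1$. So there are at most $s+2$ stages.

*Counting.* The moves of stage $r$ are determined by $\gamma_1,\dots,\gamma_r$, the tuples $\rho_r(t_r)$ and $\rho_r(z+1)$, the number of moves, and the last test. Since $r=O(n)$, there are $2^{O(n^2)}$ choices for these data. Each stage has $2^{O(n^2)}$ moves, with tests of length $2^{O(n^2)}$. Let $\mathcal R$ consist of all cursors described by such data for at most $s+2$ stages. ∎

To finish, let $\mathcal R'$ consist of the cursors obtained from $\mathcal R$ by at most one move with a test $\neg\mathrm{good}_\gamma$, followed, if $\Diamond=\mathsf{XF}$, by at most $P$ moves with the test *true*.

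For $\chi,\chi'\in\mathcal R'$ and classes $q,q'$, the *link formula* $\Lambda_0(\chi,q,\chi',q')$ is the disjunction of

- $\bigvee_\gamma\big(\mathrm{at}(\chi,[\gamma=q])\wedge\mathrm{at}(\chi',[\gamma=q']\wedge\mathsf F\chi)\wedge\mathsf G(\mathsf F\chi\wedge\neg\mathsf F\chi'\to\mathrm{good}_\gamma)\big)$;
- $\bigvee_{aq=q'}\mathrm{at}(\chi',\,a\wedge\mathsf{XF}\chi\wedge\neg\mathsf{XF}\,\mathsf{XF}\chi)$, if $\Diamond=\mathsf{XF}$;
- *true*, if $\chi=\chi'$ and $q=q'$.

The *end formula* $E(\chi,q)$ is the disjunction of

- $\bigvee_\gamma\big(\mathrm{at}(\chi,[\gamma=q])\wedge\mathsf G(\mathsf F\chi\to\mathrm{good}_\gamma)\wedge[\gamma\in I]\big)$;
- $\chi\wedge\neg\mathsf{XF}\chi$, if $\Diamond=\mathsf{XF}$ and $q\in I$.

All these formulas are evaluated at position $0$. Suppose that $\chi$ has a position with state $q$. By (3.1), the link formula implies that $\chi'$ has a position with state $q'$, and the end formula implies $w\in L$.

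Conversely, let $w\in L$ and suppose that $t_0$ exists. We claim that at most $2P$ links lead from $\chi_0$ to a true end formula. Let the current cursor have position $u$.

- If $u$ forms an uncovered single piece, then either $u=0$ and we end, or we link to $u-1$ by a move with the test *true*.
- Otherwise $u$ lies in a covered piece with left end $T$. Take $\chi\in\mathcal R$ with position $t$, and a tracker $\gamma$ covering $[T,t]$, from Lemma 7.2. If $t<u$, link to $\chi$ using the tracker of the piece. The current position now lies in $[T,t]$. If $\gamma$ is good on $[0,t]$, we end. If not, we link to $\neg\mathrm{good}_\gamma\wedge\Diamond\chi$, whose position is less than $T$.

Each piece costs at most two links, and all cursors used lie in $\mathcal R'$. This proves the claim.

Following Savitch [S70], put
$$\Lambda_{d+1}(\chi,q,\chi',q')=\bigvee_{\chi''\in\mathcal R',\,q''\in\bar Q}\Lambda_d(\chi,q,\chi'',q'')\wedge\Lambda_d(\chi'',q'',\chi',q').$$
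With $d=\lceil\log 2P\rceil=O(n)$, the language $L$ is defined by
$$\alpha_0\vee\bigvee_{q,\chi',q'}\mathrm{at}(\chi_0,[\gamma_\infty=q])\wedge\Lambda_d(\chi_0,q,\chi',q')\wedge E(\chi',q').$$
Its length is at most $(2|\mathcal R'|N)^{d+2}\cdot2^{O(n^2)}=2^{O(n^4)}$, and it can be written down within the same time bound. This proves Proposition 3.3, and with it Theorem 3.2(1) and (2). ∎

## 8. Effectiveness and Computational Complexity

**Proof of the complexity statement in Theorem 3.1.** Types are bit vectors of length $s$. In polynomial space we can test whether a vector is a type, since this is LTL satisfiability [SC85]. We can also compute transitions, and we can test whether two types have different classes by guessing a separating prefix letter by letter.

Each of (T0) to (T6) asserts the existence of a bounded number of types and words. The requirements are that certain words lead from one type to another, that certain closed paths meet all final sets, and that certain types have equal or different classes.

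The remaining conditions fail in the same form. Stutter invariance fails if some $uav$ and $uaav$ are loops at types of different classes. For 1-local testability, one also considers $uabv$ and $ubav$.

We guess the types, and then guess each word from right to left. While doing so, we simulate all paths with that label and record the final sets they meet. This takes polynomial space, so every row of Table 1 is in PSPACE by [S70].

Hardness for five of the fragments is [PW13, Proposition 9.2]. For $\emptyset$ and $\{\mathsf{XF},\mathsf U\}$, we adapt their reduction from unsatisfiability. Given $\psi$ over an alphabet $B$, take new letters $c,d$ and the formula
$$c\wedge\mathsf Xc\wedge\Big((c\vee d)\,\mathsf U\,\big(\psi\wedge\mathsf G\textstyle\bigvee_{b\in B}b\big)\Big).$$
It defines $cc\{c,d\}^*L(\psi)$. If $\psi$ is unsatisfiable, this language is empty and lies in every fragment. If $w\models\psi$, then $q=[dw]$ satisfies $dcq=q$ and $cq\ne ccq$. This is (T5), so the language lies in neither fragment. ∎

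**Proof of Theorem 3.2(3).** Let $A=\{0,1,c,d\}$. Let $a_1\cdots a_\ell=c\,v_0\,c\,v_1\cdots c\,v_{2^m-1}\,c$, where $v_j$ is the $m$-bit binary representation of $j$, most significant bit first. Then $\ell>2^m$. Consider
$$L_1=a_1\cdots a_\ell A^\omega,\qquad L_2=\{a_1da_2d\cdots a_\ell d^\omega\},\qquad L_3=a_1^+d^+a_2^+d^+\cdots a_\ell^+d^\omega.$$

*Short formulas.* The usual counter formula $\mathit{first}\wedge(\mathit{step}\;\mathsf U\;\mathit{last})$ defines $L_1$. Here *first* and *last* describe the prefixes $c0^mc$ and $c1^mc$. The formula *step* says that the letter $m+1$ positions ahead equals the current one, except that a bit is flipped when $\mathsf X(1\,\mathsf U\,c)$ holds. With nested occurrences of $\mathsf X$, the length is $O(m)$.

For $L_3$, replace $\mathsf X\psi$ by $\neg d\,\mathsf U\,(d\wedge(d\,\mathsf U\,(\neg d\wedge\psi)))$, and replace $\psi\,\mathsf U\,\chi$ by $(d\vee\psi)\,\mathsf U\,(\neg d\wedge\chi)$. Add $\mathsf G(a\to a\,\mathsf U\,d)$ for each $a\ne d$. Also require $c\,\mathsf U\,\mathsf Gd$ to hold $m+1$ translated next-steps after *last*. For $L_2$, further add $\mathsf G(\mathsf Gd\vee(d\leftrightarrow\mathsf X\neg d))$. Both lengths are $O(m)$.

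*Expressibility.* Clearly $L_1$ is $\{\mathsf X\}$-expressible. For $L_2$ and $L_3$, all components are singletons, and all words $u^\omega$ with $u\notin d^+$ have the same class. Moreover, (T3) does not occur for $L_3$. By Table 1, $L_2$ is $\{\mathsf{XF}\}$-expressible and $L_3$ is $\{\mathsf F\}$-expressible.

*Lower bounds.* Let $\theta$ have circuit size $r$.

If $\theta$ is an $\{\mathsf X\}$-formula, it depends only on the first $r+1$ letters. To define $L_1$, it needs $r+1\ge\ell$.

If $\theta$ is an $\{\mathsf{XF},\mathsf U\}$-formula and $r<\ell$, then Lemma 4.2 lets us double some $a_i$ in the word of $L_2$ without changing the truth of $\theta$. So $\theta$ does not define $L_2$.

Finally, let $\theta$ be an $\{\mathsf X,\mathsf F\}$-formula defining $L_3$. Take the word of $L_3$ whose finite blocks all have length $r+1$. It has $\lfloor(\ell-1)/2\rfloor$ disjoint factors of the form $d^{r+1}a_i^{r+1}d^{r+1}$. Each subformula $\mathsf F\chi$ changes its truth value at most once. If $r<\lfloor(\ell-1)/2\rfloor$, all these subformulas are constant on one such factor.

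The values of all subformulas at a position are determined by the letters and the values of the $\mathsf F$-subformulas at this and the next $r$ positions. So the first positions of the two $d$-blocks satisfy the same subformulas. Deleting $d^{r+1}a_i^{r+1}$ then preserves $\theta$ but gives a word outside $L_3$, a contradiction.

An $\{\mathsf F\}$- or $\{\mathsf{XF}\}$-formula becomes an $\{\mathsf X,\mathsf F\}$-formula of at most twice the circuit size. Hence $L_3$ gives the bound for these two fragments as well. ∎

## 9. Open Problems

1. For formula length, our bounds are $2^{\Omega(n)}$ and $2^{O(n^4)}$, with $2^{O(n^2)}$ for the $\{\mathsf X\}$-fragment. What is the right exponent?
2. The $\{\mathsf X,\mathsf F\}$-fragment is the lowest level of the until hierarchy [TW01]. Is membership in every fixed level decidable in polynomial space?
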